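\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nx}{\mathring{x}}
\newcommand{\eps}{\epsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Mod}{\mathrm{Mod}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Bourgain--Wang solutions for the half-wave equation]{A short proof of the existence and instability of Bourgain--Wang solutions for the half-wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kwon and Park proved that the mass-critical half-wave equation on the line has blow-up solutions made of one concentrating ground state and a prescribed regular part, and that these solutions are unstable. We give a short proof of both results. The blow-up profile has a single corrector and the modulation law is explicit. The remainder is controlled through the conservation laws and the virial identity, which make a high-order expansion unnecessary. The regular part need not be small, and it has to satisfy only six vanishing conditions.
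\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns the focusing cubic half-wave equation
\begin{equation}\label{HW}\tag{HW}
i\partial_tu=Du-|u|^2u,\qquad (t,x)\in I\times\R,
\end{equation}
where $D$ has Fourier symbol $|\xi|$. The flow preserves
\[
M(u)=\int|u|^2,\qquad P(u)=\int -iu_x\bar u,\qquad E(u)=\frac12\int|D^{1/2}u|^2-\frac14\int|u|^4,
\]
and the scaling $u\mapsto\lambda^{-1/2}u(t/\lambda,x/\lambda)$ does not change $M$. Let $Q$ be the ground state, which solves $DQ+Q=Q^3$. Solutions with $M(u)<M(Q)$ are global, and Krieger, Lenzmann and Rapha\"el \cite{KLR} found blow-up solutions with $M(u)=M(Q)$. Kim, Kwon and Park \cite{KKP} showed that such a singularity can be superposed on a regular solution which is flat at the blow-up point, and that the resulting dynamics is unstable. Our purpose is to reprove their two theorems by a much shorter argument.

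\subsection{Main result}
Let $z^*\in H^5(\R)$, and let $z$ be the local solution of \eqref{HW} with $z(0)=z^*$. We call $z^*$ \emph{flat} if
\begin{equation}\label{flat}
\partial_t^j\partial_x^kz(0,0)=0\qquad\text{whenever } j+2k\le3.
\end{equation}
The function $S$ and the universal constants $c_S,c_G>0$ below are defined in Lemma~\ref{lem:Y}.

\begin{theorem}[Bourgain--Wang solutions]\label{thm1}
Let $z^*$ be flat, $E_0>E(z^*)$ and $P_0\in\R$. Set
\begin{equation}\label{const}
E_1=E_0-E(z^*),\quad P_1=P_0-P(z^*),\quad
\lambda^*=\frac{E_1}{2c_S},\quad x^*=\frac{\lambda^*P_1}{6c_G},\quad\gamma^*=-\frac1{\lambda^*}.
\end{equation}
There are $t_1<0$ and a solution $u\in C([t_1,0);H^{\frac12+\frac1{16}})$ of \eqref{HW}, blowing up at $t=0$, such that
\begin{equation}\label{L2limit}
u(t,x)-\frac1{\sqrt{\lambda^*}\,|t|}Q\Big(\frac{x-x^*t^3}{\lambda^*t^2}\Big)e^{i\gamma^*/t}\to z^*\quad\text{in }L^2\text{ as }t\to0^-,
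\end{equation}
and
\[
M(u)=M(Q)+M(z^*),\qquad E(u)=E_0,\qquad P(u)=P_0.
\]
More precisely,
\begin{equation}\label{sharp}
u(t,x)=z(t,x)+\frac{e^{i\gamma}}{\lambda^{1/2}}(Q+ibS+\eps)\Big(\frac{x-\nx}{\lambda}\Big),\qquad\|\eps(t)\|_{H^{1/2}}=O(t^2),
\end{equation}
with $\lambda=\lambda^*t^2+O(t^4)$, $b=-2\lambda^*t+O(|t|^3)$, $\nx=x^*t^3+O(t^4)$ and $\gamma=\gamma^*/t+O(|t|)$.
\end{theorem}

\begin{theorem}[Instability]\label{thm2}
For the solution $u$ of Theorem~\ref{thm1}, there are solutions $u_n\in C([t_1,-t_1];H^5)$ of \eqref{HW} such that $u_n(t)\to u(t)$ in $H^{\frac12+\frac1{16}}$ for every $t\in[t_1,0)$. In particular, no $u_n$ blows up at $t=0$.
\end{theorem}

\begin{remark}
These statements contain the two main theorems of \cite{KKP}. The profiles $z^*$ used there are Schwartz functions for which $z$ vanishes to order $33$ at $(0,0)$, so they are flat. They are also assumed to satisfy $\|z^*\|_{H^{1/2}}<\min\{\alpha^*,E_0\}$. For any $\alpha^*\le1$, this gives $E(z^*)\le\frac12\|z^*\|_{H^{1/2}}^2<E_0$. The choice $z^*=0$ yields minimal mass solutions as in \cite{KLR}.
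\end{remark}

\subsection{Previous results}
For the mass-critical Schr\"odinger equation, blow-up solutions with a prescribed flat regular part are due to Bourgain and Wang \cite{BW}. Merle, Rapha\"el and Szeftel \cite{MRS} proved their instability. They obtained them as limits of solutions whose concentrating part has slightly too little mass, a device used at the threshold by Merle \cite{Merle}. Their estimates rest on the mixed energy--virial functional of Rapha\"el and Szeftel \cite{RS}.

For \eqref{HW}, the spectral theory of $Q$ was established by Frank and Lenzmann \cite{FL}. The method of \cite{RS} was adapted in \cite{KLR}, and extended to several bubbles in \cite{CSZ}. Negative energy blow-up has been treated recently in \cite{Park,KKP2}. To our knowledge, \cite{KKP} contains the only earlier construction of Bourgain--Wang solutions for \eqref{HW}. It uses a profile with nineteen correctors, whose solvability conditions are checked order by order, a nonlinear system for the formal parameters, the localized coercivity estimate of \cite{KLR}, and a fractional commutator analysis in $H^{1/2+}$.

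\subsection{Discussions on main results}
\emph{1. Method and novelties.}
The outer scheme is that of \cite{MRS,KKP}: we build a family $u_\eta$ which is most concentrated at $t=0$, and let $\eta\to0$. The functions $S$ and $G$ come from \cite{KLR}. Our Lyapunov functional is a relative of the one in \cite{RS,KLR}. Combining the virial identity with the conservation laws to control $b$ goes back to Merle and Rapha\"el \cite{MR}.

The new point is to form the functional from the conserved quantities of the whole singular part, and to truncate the virial only in the term quadratic in $\eps$. The cancellations which are otherwise obtained from higher correctors then follow from the exact virial identity. The functional is not shown to be monotone. We only show that it grows at an explicit rate, which is slower than that of the source term. For regularity above $H^{1/2}$, we estimate the difference of two translates of the solution in $L^2$. This uses Yudovich's argument \cite{Yud} and one correction term, in the spirit of the modified energies in \cite[Appendix E]{KLR} and \cite{OV}.

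\emph{2. Comparison with \cite{KKP}.}
No result of \cite{KKP} is used in the proofs. We quote only the Cauchy theory and the basic properties of $Q$ listed in Section~\ref{sec:prel}. In \cite{KKP} the parameters are also compared, to higher accuracy, with the solution of a refined ODE; we do not pursue this. As in \cite{KKP}, the limit is taken along a subsequence and uniqueness is not addressed. In particular, we do not claim that the two constructions give the same solution.

\subsection{Strategy of the proof}
Put $r=(t^2+\eta^2)^{1/2}$ and decompose $u_\eta$ as in \eqref{sharp}. We expect $\lambda\approx\lambda^*r^2$, $b=O(r)$ and $\eps=O(r^2)$. Let $L$ be the linearized operator at $Q$. The proof rests on three scalar relations:
\[
2E_1(\lambda-\lambda^*\eta^2)\approx c_Sb^2+(L\eps,\eps),\qquad
\lambda_t\approx-b,\qquad
\lambda(\cV_t+E_1)\approx\tfrac12\cK(\eps).
\]
The first expresses the conservation of mass and energy. The second is the modulation equation for the scale. The third is the virial identity; here $\cV\approx c_Sb$ is a truncated virial, and $\cK(\eps)$ is the kinetic energy of $\eps$ far from the soliton.

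By the first relation, $\cJ=2E_1(\lambda-\lambda^*\eta^2)-\cV^2/c_S$ is approximately $(L\eps,\eps)$, which controls $\frac34\cK(\eps)$. The other two then give $|\cJ_t|\le\frac3r\cJ+Cr^3$. Since $3<4$, this forces $\cJ=O(r^4)$. The resulting bound $\eps=O(r^2)$ is enough to determine all the parameters, including the phase.

\section{Preliminaries}\label{sec:prel}

\noindent\textbf{Notation.}
We write $g\cdot h=\Re(g\bar h)$, $(g,h)=\int g\cdot h$, $\|g\|=\|g\|_{L^2}$ and $\|g\|^2_{H^{1/2}}=\|D^{1/2}g\|^2+\|g\|^2$. A prime on a function of space is the spatial derivative. Set
\[
f(g)=|g|^2g,\qquad F(g)=\tfrac14|g|^4,\qquad E'(g)=Dg-f(g),\qquad \m=(1+D)^{-1}.
\]
For a real function $\chi$, the operator $\Lambda_\chi=\chi\partial_y+\frac12\chi'$ is skew-symmetric. We put $\Lambda=\frac12+y\partial_y$. Differentiating the scaling laws gives
\begin{equation}\label{poho}
(Dg,\Lambda g)=\tfrac12\|D^{1/2}g\|^2,\qquad (E'(g),\Lambda g)=E(g).
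\end{equation}
Implicit constants may depend on $z^*,E_0,P_0$. They do not depend on $t$, on $\eta$, or on the small time $T$ introduced below. Dependence on the cutoff radius $A$ is shown by a subscript.

\medskip\noindent\textbf{Function spaces.}
Let $H^\infty=\bigcap_kH^k$ and $Y=\{g:\ g,\,yg\in H^\infty\}\subset L^1$. We use the standard inequalities
\begin{equation}\label{sob}
\|g\|_{L^q}\lesssim\sqrt q\,\|g\|_{H^{1/2}}\quad(2\le q<\infty),\qquad
\Big|\int\chi\Im(g'\bar g)\Big|\lesssim\|\chi\|_{W^{1,\infty}}\|g\|_{H^{1/2}}^2.
\end{equation}
The first follows from the Hausdorff--Young and H\"older inequalities. The second holds because multiplication by $\chi$ is bounded on $H^{1/2}$.

Nonlinear interactions are expressed through
\[
\Phi(g,h)=F(g+h)-F(g)-F(h)-f(h)\cdot g,\qquad R(g,h)=f(g+h)-f(g)-f(h).
\]
One has $R=\nabla_g\Phi$, and
\begin{equation}\label{Phi}
|\Phi|+|g||R|\lesssim|h|(|g|+|h|)|g|^2,\qquad|\nabla_h\Phi|\lesssim(|g|+|h|)|g|^2.
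\end{equation}
Let $g,h,\chi h\in H^1$, with $\chi$ smooth and $\chi'$ bounded. Since $R\cdot g'=(\Phi(g,h))'-\nabla_h\Phi\cdot h'$, an integration by parts gives
\begin{equation}\label{ibp}
|(R(g,h),\Lambda_\chi g)|\lesssim\int(|\chi'h|+|\chi h'|)(|g|+|h|)|g|^2.
\end{equation}

Fix $\phi\in C_c^\infty(\R)$ with $\phi(y)=y$ on $[-1,1]$ and $-\frac14\le\phi'\le1$. For $A\ge1$, set
\[
\phi_A(y)=A\phi(y/A),\qquad\psi_A=y-\phi_A,\qquad\cK_A(g)=\int\psi_A'\,|D^{1/2}g|^2.
\]
Thus $\psi_A=0$ on $[-A,A]$ and $0\le\psi_A'\le\frac54$.

\begin{lemma}\label{lem:comm}
For $g\in H^1$, we have $(Dg,\Lambda_{\phi_A}g)=\frac12\int\phi_A'|D^{1/2}g|^2+O(A^{-1}\|g\|^2)$.
\end{lemma}
\begin{proof}
The left side equals $\frac12([D,\Lambda_{\phi_A}]g,g)$. On the Fourier side, the kernels of $[D,\Lambda_{\phi_A}]$ and of $D^{1/2}\phi_A'D^{1/2}$ are $\frac1{2\pi}\widehat{\phi_A'}(\xi-\zeta)$ multiplied by
\[
\frac{(|\xi|-|\zeta|)(\xi+\zeta)}{2(\xi-\zeta)}=\frac{(\xi+\zeta)^2}{2(|\xi|+|\zeta|)}\qquad\text{and}\qquad|\xi\zeta|^{1/2},
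\]
respectively. These two factors differ by at most $\frac12|\xi-\zeta|$. Indeed, if $\xi\zeta\ge0$, they are the arithmetic and geometric means of $|\xi|$ and $|\zeta|$. Otherwise both lie in $[0,\frac12|\xi-\zeta|]$. By Young's inequality, the difference of the operators has norm $\lesssim\|\widehat{\phi_A''}\|_{L^1}\lesssim A^{-1}$ on $L^2$.
\end{proof}

\noindent\textbf{Cauchy theory} \cite[Theorem D.1]{KLR}.
For $s\ge\frac12$, every datum in $H^s$ has a unique maximal solution in $C(I;H^s)$, and $M,E,P$ are conserved. At a finite endpoint of $I$, the $H^{1/2}$ norm tends to infinity.

\medskip\noindent\textbf{Ground state} \cite{FL}.
The function $Q\in H^2$ is even and positive, satisfies $Q\lesssim\jy^{-2}$, and optimizes the inequality $\|g\|_{L^4}^4\le C\|D^{1/2}g\|^2\|g\|^2$. On real functions, the operators $L_+=D+1-3Q^2$ and $L_-=D+1-Q^2$ satisfy
\[
\ker L_+=\R Q',\qquad L_-\ge0,\qquad\ker L_-=\R Q.
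\]
The first statement is the nondegeneracy theorem of \cite{FL}. The other two are the Perron--Frobenius property, since $L_-Q=0$ and $Q>0$.

\medskip\noindent\textbf{Linearized operator and its coercivity.}
Let $Lg=L_+\Re g+iL_-\Im g$.

\begin{lemma}\label{lem:Y}
There are real functions $S$ (even) and $G$ (odd) with
\[
L_-S=\Lambda Q,\qquad(S,Q)=0,\qquad L_-G=-Q'.
\]
The constants $c_S=(S,\Lambda Q)$ and $c_G=-(G,Q')$ are positive. Moreover $L_+\Lambda Q=-Q$, and $Q,\Lambda Q,S,\Lambda S,G\in Y$.
\end{lemma}
\begin{proof}
The identity $Q=\m Q^3$ gives $Q\in H^\infty$. We have $yQ\in L^2$ and $yQ=\m(Q^2\,yQ)+[y,\m]Q^3$, where $[y,\m]$ is a bounded Fourier multiplier. Iterating, we get $Q\in Y$. Differentiating the rescaled equation for $Q$ gives $L_+\Lambda Q=-Q$. Since $\Lambda Q$ and $Q'$ are orthogonal to $Q$, the Fredholm alternative provides $S,G\in H^1$. Then $c_S=(L_-S,S)>0$ and $c_G=(L_-G,G)>0$.

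Let $Z=\{g\in Y:\Lambda g\in Y\}$. A multiplier with a bounded Lipschitz symbol preserves $Y$. This applies to $\m$ and to $[\Lambda,\m]$, whose symbol is $|\xi|(1+|\xi|)^{-2}$. Hence $\m Z\subset Z$. Also $Q^2H^\infty\subset Z$, because $Q\in Y$. Now suppose $g\in H^1$ and $L_\pm g\in Z$. Writing $g=\m(L_\pm g+(2\pm1)Q^2g)$, we find first $g\in H^\infty$ and then $g\in Z$. Apply this to $Q,Q',\Lambda Q,S,G$ in turn.
\end{proof}

By \eqref{poho} and $E'(Q)=-Q$, we have $E(Q)=0$. Since $Q$ is an optimizer, $E\ge0$ on the sphere $M=M(Q)$. Thus $Q$, a critical point of $E+\frac12M$, minimizes this functional on that sphere. It follows that
\begin{equation}\label{nonneg}
(Lg,g)\ge0\qquad\text{if }(g,Q)=0.
\end{equation}
The next lemma is Weinstein's compactness argument \cite{Wei}, with the term $\cK_A$ added.

\begin{lemma}\label{lem:coer}
There is $\kappa>0$ such that, if $A\ge1/\kappa$ and $g\in H^{1/2}$ is orthogonal to $S$, $G$ and $iQ$, then
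\[
(Lg,g)+\kappa^{-1}(g,Q)^2\ge\tfrac34\cK_A(g)+\kappa\|g\|_{H^{1/2}}^2.
\]
\end{lemma}
\begin{proof}
Otherwise the inequality fails for $\kappa=1/n$, some $A_n\ge n$, and some $g_n$ with $\|g_n\|_{H^{1/2}}=1$. Along a subsequence, $g_n\rightharpoonup g$ in $H^{1/2}$ and $\|g_n-g\|_{H^{1/2}}^2\to d$. The limit $g$ is orthogonal to $S,G,iQ$ and $Q$. The potential terms converge, so $(Lg_n,g_n)\to(Lg,g)+d$. Since $\cK_{A_n}(g)\to0$, we have $\limsup\cK_{A_n}(g_n)\le\frac54d$. Therefore $(Lg,g)+\frac1{16}d\le0$.

By \eqref{nonneg}, $d=0$ and $(Lg,g)=0$. So $g\ne0$, and $Lg\in\R Q$ by \eqref{nonneg} again. Hence $g$ is a real combination of $\Lambda Q$, $Q'$ and $iQ$. Pairing with $S,G,iQ$ gives $g=0$, a contradiction.
\end{proof}

\section{Approximate solutions}

From now on $z^*,E_0,P_0$ are as in Theorem~\ref{thm1}. We take $T>0$ small, $0<\eta\le T$ and $|t|\le T$, and we put $r=(t^2+\eta^2)^{1/2}$.

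\subsection{The radiation}
The equation gives $\partial_t^jz\in C([-T,T];H^{5-j})$ for $j\le4$. So the derivatives of $z$ up to order four are bounded and continuous. By \eqref{flat}, $z(t,0)=O(t^4)$, $z_t(t,0)=O(|t|^3)$ and $z_x(t,0)=O(t^2)$. Taylor's formula in $x$ then yields
\begin{equation}\label{zbound}
|z|\lesssim\min\{1,t^4+x^2\},\qquad|z_t|+|z_x|\lesssim\min\{1,t^2+|x|\}.
\end{equation}

\begin{remark}
Nonzero flat data exist, by an argument from \cite{KKP}. The six complex numbers in \eqref{flat} are odd continuous functions of $z^*$. By the Borsuk--Ulam theorem, they vanish together somewhere on each sphere about the origin in any $13$-dimensional real subspace of $H^5$.
\end{remark}

\subsection{The blow-up profile}
We use $Q_b=Q+ibS$. Expanding the cube gives
\begin{equation}\label{Qb}
E'(Q_b)+Q_b=ib\Lambda Q-b^2QS^2-ib^3S^3.
\end{equation}

\subsection{Formal modulation law and initial data}
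The reference parameters are
\[
\lambda_\eta=\lambda^*r^2,\quad b_\eta=-2\lambda^*t,\quad\nx_\eta=x^*(t^3+3\eta^2t),\quad
\gamma_\eta=\frac1{\lambda^*\eta}\Big(\frac\pi2+\arctan\frac t\eta\Big).
\]
They satisfy $\partial_t\lambda_\eta=-b_\eta$, $\partial_t\nx_\eta=3x^*r^2$ and $\partial_t\gamma_\eta=1/\lambda_\eta$. For $t<0$, we have $\gamma_\eta(t)\to\gamma^*/t$ as $\eta\to0$.

Let $u_\eta$ be the $H^5$ solution of \eqref{HW} with $u_\eta(0)=z^*+w_0$, where
\[
w_0(x)=\frac{e^{i\gamma_\eta(0)}}{\lambda_\eta(0)^{1/2}}U_0\Big(\frac x{\lambda_\eta(0)}\Big),\qquad
U_0=Q+\lambda^*\eta^2\Big(-\frac{E_1}{M(Q)}Q+\frac{iP_1}{2c_G}G\Big).
\]
Using $E(Q)=0$, $E'(Q)=-Q$ and $(-iQ',iG)=c_G$, we find, up to errors $O(\eta^4)$,
\begin{equation}\label{U0}
M(U_0)=M(Q)-2E_1\lambda^*\eta^2,\qquad E(U_0)=\lambda_\eta(0)E_1,\qquad P(U_0)=\lambda_\eta(0)P_1.
\end{equation}
The mixed terms in $M,E,P$ of $z^*+w_0$ are bounded by $C\int(|w_0|+x^2|w_0|^3)\lesssim\eta$, by \eqref{zbound}. Hence
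\begin{equation}\label{MEP}
(M,E,P)(u_\eta)\to(M(Q)+M(z^*),E_0,P_0)\qquad\text{as }\eta\to0.
\end{equation}

\section{Modulation analysis}

\subsection{Set-up}
Given $(\lambda,\nx,\gamma)$, write $g^\sharp(x)=\lambda^{-1/2}e^{i\gamma}g((x-\nx)/\lambda)$, and let $\flat$ be the inverse map. We decompose
\begin{equation}\label{dec}
u_\eta=z+w,\qquad w=U^\sharp,\qquad U=Q_b+\eps,
\end{equation}
and fix $(\lambda,\nx,\gamma,b)$ by requiring
\begin{equation}\label{orth}
(\eps,S)=(\eps,G)=(\eps,iQ)=(\eps,i\Lambda Q)=0.
\end{equation}
At $t=0$ this holds with the reference parameters and $\eps=U_0-Q$, by parity and $(S,Q)=0$. The matrix of pairings of $\Lambda Q,Q',iQ,iS$ with $S,G,iQ,i\Lambda Q$ is $\operatorname{diag}(c_S,-c_G,M(Q),c_S)$. By the implicit function theorem, the decomposition therefore continues, with $C^1$ parameters, as long as $|b|+\|\eps\|$ is small.

Put $\partial_s=\lambda\partial_t$ and $\theta=\gamma_s-1$. Since $iw_t=E'(w)-R(w,z)$, we have
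\begin{equation}\label{eqU}
U_s=\lambda_t\Lambda U+\nx_tU'-i(1+\theta)U-iE'(U)+iR(U,z^\flat).
\end{equation}
By \eqref{Qb}, this is equivalent to
\begin{equation}\label{eqeps}
\eps_s=\Psi+\lambda_t\Lambda\eps+\nx_t\eps'-i(1+\theta)\eps-iD\eps+i\big(f(U)-f(Q_b)\big)+iR(U,z^\flat),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi=(\lambda_t+b)\Lambda Q_b+\nx_tQ_b'-i\theta Q_b-ib_sS+ib^2(QS^2-\Lambda S)-b^3S^3.
\end{equation}
These equations hold in $\jy H^1$, so they may be tested against $Y$. We write
\[
\Mod=|\lambda_t+b|+|\nx_t|+|\theta|+|b_s|.
\]

\subsection{Reduction to the main bootstrap lemma}

\begin{proposition}\label{prop:family}
If $T$ is small, then for $0<\eta\le T$ the solution $u_\eta$ exists on $[-T,T]$ and has the form \eqref{dec}--\eqref{orth}, with
\begin{equation}\label{final}
\begin{gathered}
\|\eps\|_{H^{1/2}}+\Mod\lesssim r^2,\qquad|b-b_\eta|\lesssim r^3,\\
|\lambda-\lambda_\eta|+|\nx-\nx_\eta|\lesssim r^4,\qquad|\gamma-\gamma_\eta|\lesssim r.
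\end{gathered}
\end{equation}
\end{proposition}

\begin{lemma}[Main bootstrap]\label{lem:boot}
Let $T$ be small. Suppose that on an interval $J$ with $0\in J\subset[-T,T]$, the decomposition exists and
\begin{equation}\label{boot}
\|\eps\|_{H^{1/2}}\le r^{3/2},\qquad|b-b_\eta|+|\nx|\le r^2,\qquad|\lambda-\lambda_\eta|\le r^3.
\end{equation}
Then \eqref{final} holds on $J$, with constants independent of $J$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:family} assuming Lemma~\ref{lem:boot}]
For small $T$, \eqref{boot} holds strictly at $t=0$. Let $J$ be the largest interval as in the lemma. By \eqref{final}, the inequalities \eqref{boot} hold on $J$ with an extra factor $\frac12$, once $T$ is small. For fixed $\eta$, the norm $\|u_\eta\|_{H^{1/2}}$ and the derivatives of the parameters are bounded on $J$. So $J$ is closed, by the Cauchy theory. It is open in $[-T,T]$ by the implicit function theorem.
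\end{proof}

Lemma~\ref{lem:boot} is proved in Section~\ref{sec:boot}. The following consequence of \eqref{final} is proved in Section~\ref{sec:reg}.

\begin{proposition}\label{prop:reg}
Let $T$ be small, $\frac12<\sigma<\frac47$ and $0<T'<T$. Then $u_\eta$ is bounded in $C([-T,-T'];H^\sigma)$, uniformly in $\eta$.
\end{proposition}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}
Set $t_1=-T$ and fix $\sigma\in(\frac9{16},\frac47)$. On compact subsets of $[t_1,0)$, the functions $u_\eta$ are uniformly bounded in $H^\sigma$. By the equation, they are uniformly Lipschitz with values in $H^{\sigma-1}$. By \eqref{final}, the parameters are uniformly bounded and Lipschitz there as well.

The Arzel\`a--Ascoli theorem and a diagonal argument give a sequence $\eta_n\to0$ along which the parameters converge and $u_n=u_{\eta_n}$ converges locally uniformly on $[t_1,0)\times\R$ to a function $u$. Moreover $u_n(t)\rightharpoonup u(t)$ in $H^\sigma$ for each $t$. The limit solves \eqref{HW} and inherits the above bounds. By interpolation $u\in C([t_1,0);H^{9/16})$, and so its mass is conserved.

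Letting $\eta_n\to0$ in \eqref{dec} and \eqref{final}, and using weak lower semicontinuity, we obtain \eqref{sharp} with the stated asymptotics. In particular $\|D^{1/2}u(t)\|\sim|t|^{-1}$, so $u$ blows up at $t=0$. As $t\to0^-$, we have
\[
\frac\lambda{\lambda^*t^2}\to1,\qquad\frac{\nx-x^*t^3}\lambda\to0,\qquad\gamma-\frac{\gamma^*}t\to0,\qquad|b|+\|\eps\|+\|z(t)-z^*\|\to0.
\]
This proves \eqref{L2limit}. The concentrating term there tends weakly to zero, so $M(u)=M(Q)+M(z^*)$.

By \eqref{MEP}, $M(u_n)\to M(u)$. Hence the weak convergence $u_n(t)\rightharpoonup u(t)$ is strong in $L^2$, and by interpolation in $H^{9/16}$. Now \eqref{MEP} gives $E(u(t))=E_0$ and $P(u(t))=P_0$. Finally, each $u_n$ belongs to $C([t_1,-t_1];H^5)$ by Proposition~\ref{prop:family}. Both theorems follow.\qed

\section{Proof of the main bootstrap, Lemma~\ref{lem:boot}}\label{sec:boot}

We assume \eqref{boot} and set $N=\|\eps\|_{H^{1/2}}+r^2$. Thus
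\[
\lambda\sim r^2,\qquad|b|\lesssim r,\qquad r^2\le N\lesssim r^{3/2}.
\]

\subsection{Interaction estimates and conservation laws}
Let $\omega(y)=\min\{r,r^5\jy^2\}$, and note that $\omega\le r^3\jy$. Since $|\lambda y+\nx|\lesssim r^2\jy$, \eqref{zbound} gives
\[
|z^\flat|+|\partial_yz^\flat|+\lambda|(z_t)^\flat|\lesssim\omega.
\]
Using $Q,S\in Y$ and \eqref{sob}, we obtain
\begin{gather}
\mathcal I:=\int\omega(\omega+|U|)|U|^2\lesssim r^5+r^2\|\eps\|^2+r\|\eps\|_{L^3}^3\lesssim r^5,\label{I}\\
\|R(U,z^\flat)\|\lesssim\|\omega(\omega+|U|)U\|\lesssim r^4+r^2\|\eps\|+r\|\eps\|_{L^4}^2\lesssim r^2N.\label{R}
\end{gather}

\begin{lemma}\label{lem:cons}
We have
\begin{equation}\label{cons}
\begin{gathered}
M(U)=M(Q)-2E_1\lambda^*\eta^2+O(r^4),\\
E(U)=\lambda E_1+O(r^4),\qquad P(U)=\lambda P_1+O(r^3).
\end{gathered}
\end{equation}
Consequently,
\begin{gather}
(\eps,Q)=O(r^2),\qquad2(\eps,-iQ')=\lambda P_1+O(rN),\label{lin}\\
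2E_1(\lambda-\lambda^*\eta^2)=c_Sb^2+(L\eps,\eps)+O(r^2N).\label{energy}
\end{gather}
\end{lemma}
\begin{proof}
Write $u=u_\eta$. For the mass, \eqref{Phi} and \eqref{I} give
\[
\tfrac d{dt}M(w)=2(w,iR(w,z))=O(\lambda^{-1}\mathcal I)=O(r^3).
\]
For the energy, consider
\[
\widetilde E=E(u)-E(z)-(E'(z),w)=E(w)-\int\Phi(w,z).
\]
Then $\lambda\widetilde E=E(U)+O(\mathcal I)$. The quantities $E(u)$ and $E(z)$ are constant, $E'(z)=iz_t$, and $iw_t=E'(u)-E'(z)$. Therefore
\[
\widetilde E_t=\big(z_t,E'(u)-E'(z)-E''(z)w\big)=-(z_t,\nabla_h\Phi(w,z))=O(\lambda^{-2}\mathcal I)=O(r).
\]
For the momentum, $P(w)=P(u)-P(z)-2(-iz_x,w)$. The first two terms are constant, and the last is $O(\|Q_b^\sharp\|_{L^1}+\|\eps\|)=O(r)$. Together with \eqref{U0} and $P(U)=\lambda P(w)$, these estimates prove \eqref{cons}.

Now put $v=U-Q=ibS+\eps$, so that $\|v\|_{H^{1/2}}\lesssim r$ and $\Re v=\Re\eps$. Since $P(Q_b)=0$ by parity, we have
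\[
M(U)=M(Q)+2(\eps,Q)+\|v\|^2,\qquad P(U)=2(\eps,-iQ_b')+P(\eps).
\]
This gives \eqref{lin}. Finally,
\[
2E(U)+M(U)-M(Q)=(Lv,v)-2\int Q|v|^2\Re\eps-\frac12\int|v|^4.
\]
The last two terms are $O(r^2N)$. Also $(Lv,v)=c_Sb^2+(L\eps,\eps)$, because $L(iS)=i\Lambda Q$ is orthogonal to $\eps$. This gives \eqref{energy}.
\end{proof}

\subsection{Modulation estimates}

\begin{lemma}\label{lem:mod}
We have $\Mod\lesssim N$ and $|\lambda_t+b|+|\nx_t-3x^*r^2|\lesssim rN$.
\end{lemma}
\begin{proof}
Pair \eqref{eqeps} with $g\in\{S,G,iQ,i\Lambda Q\}$; the left side vanishes by \eqref{orth}. The difference $f(U)-f(Q_b)$ equals $2Q^2\eps+Q^2\bar\eps$ up to $O(rN)$ in $L^2$. Using \eqref{R}, and moving derivatives onto $g$, we get
\[
\big((\lambda_t+b)\Lambda Q+\nx_tQ'-i\theta Q-ib_sS,\,g\big)+(\eps,L(ig))+b^2\big(i(QS^2-\Lambda S),g\big)=O(rN+r\Mod).
\]
The matrix of this system is diagonal and invertible, so $\Mod\lesssim N$. For the real functions $g=S$ and $g=G$, the term with $b^2$ vanishes. Since $(\eps,L(iS))=0$ and $L(iG)=-iQ'$, we obtain
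\[
c_S(\lambda_t+b)=O(rN),\qquad c_G\nx_t=(\eps,-iQ')+O(rN).
\]
We conclude with \eqref{lin}, \eqref{boot} and \eqref{const}.
\end{proof}

\subsection{The virial identity}
Define
\[
\cV=c_Sb+(\eps,i\Lambda Q_b)+\tfrac12(\eps,i\Lambda_{\phi_A}\eps).
\]
Note that $c_Sb=\frac12(Q_b,i\Lambda Q_b)$. So, if $\eps$ decays, $\cV$ is the total virial minus the virial of the distant part of $\eps$:
\begin{equation}\label{Vformal}
\cV=\tfrac12(U,i\Lambda U)-\tfrac12(\eps,i\Lambda_{\psi_A}\eps).
\end{equation}
By \eqref{orth}, $(\eps,i\Lambda Q_b)=-b(\eps,\Lambda S)$. Hence \eqref{sob} gives
\begin{equation}\label{Vb}
\cV=c_Sb+O_A(rN).
\end{equation}

\begin{lemma}\label{lem:vir}
There are numbers $\delta_A$, independent of $t,\eta,T$, with $\delta_A\to0$ as $A\to\infty$ and
\[
2\lambda|\cV_t+E_1|\le\cK_A(\eps)+\delta_AN^2+C_Ar^2N.
\]
\end{lemma}
\begin{proof}
We drop the index $A$ from $\phi_A$ and $\psi_A$. By definition,
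\[
\cV_s=c_Sb_s-b_s(\eps,\Lambda S)+(\eps_s,i\Lambda Q_b+i\Lambda_\phi\eps).
\]
Fix the time, the parameters and their derivatives, and replace $\eps_s$ by the right side of \eqref{eqeps}. The resulting expression is continuous in $\eps\in H^1$, because $\Lambda Q_b\in Y$ and $\phi$ has compact support. We may therefore transform it assuming that $\eps$ is a Schwartz function, provided that the outcome is also continuous in $H^1$.

For such $\eps$, as in \eqref{Vformal}, the expression equals $(U_s,i\Lambda U)-(\eps_s,i\Lambda_\psi\eps)$. Insert \eqref{eqU} and \eqref{eqeps}. Using \eqref{poho}, $(U',i\Lambda U)=\frac12P(U)$ and skew-symmetry, we get
\[
\cV_s=-E(U)+\tfrac12\nx_tP(U)+T_1-T_2-T_3-T_4+T_5,
\]
where
\begin{align*}
T_1&=(D\eps,\Lambda_\psi\eps)=\tfrac12\|D^{1/2}\eps\|^2-(D\eps,\Lambda_\phi\eps),\\
T_2&=(\Psi,i\Lambda_\psi\eps)=-(\Lambda_\psi\Psi,i\eps),\\
T_3&=(\lambda_t\Lambda\eps+\nx_t\eps',i\Lambda_\psi\eps)=\tfrac12\int\big(\lambda_t(\phi-y\phi')+\nx_t\psi'\big)\Im(\eps'\bar\eps),\\
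T_4&=(f(U)-f(Q_b),\Lambda_\psi\eps)=\tfrac14\int\psi'|\eps|^4+(R(\eps,Q_b),\Lambda_\psi\eps),\\
T_5&=(R(U,z^\flat),\Lambda U-\Lambda_\psi\eps)=(R(U,z^\flat),\Lambda_\psi Q_b)+(R(U,z^\flat),\Lambda_\phi U).
\end{align*}
The last expression on each line is continuous in $H^1$. So the identity, with these expressions, holds for the actual $\eps$. We now estimate its terms.

By \eqref{cons} and Lemma~\ref{lem:mod}, $E(U)=\lambda E_1+O(r^4)$ and $\nx_tP(U)=O(r^4)$. By Lemma~\ref{lem:comm},
\[
T_1=\tfrac12\cK_A(\eps)+O(A^{-1}N^2).
\]
By \eqref{Psi} and Lemma~\ref{lem:mod}, $\Psi$ is a linear combination of finitely many fixed functions $g\in Y$, with coefficients $O(N)$. For each of them, $\|\Lambda_\psi g\|\to0$ as $A\to\infty$. Thus $|T_2|\le\delta_AN^2$. By \eqref{sob}, $|T_3|\lesssim_Ar\|\eps\|_{H^{1/2}}^2\le r^4$. By \eqref{ibp},
\[
|T_4|\lesssim r^6+\sup_{|y|\ge A}\big(|Q_b|+|yQ_b'|\big)\,N^2,
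\]
and the supremum tends to zero as $A\to\infty$, uniformly for $|b|\le1$. Finally, \eqref{R}, \eqref{ibp} and \eqref{I} give $|T_5|\lesssim_Ar^2N+\mathcal I\lesssim r^2N$. Since $\cV_s=\lambda\cV_t$, the lemma follows after enlarging $\delta_A$.
\end{proof}

\subsection{Energy bounds}
Fix $A\ge1/\kappa$ so that $\delta_A\le\kappa/6$, with $\kappa$ as in Lemma~\ref{lem:coer}. Constants may now depend on $A$. For a large constant $K$, define
\[
\cJ=2E_1(\lambda-\lambda^*\eta^2)-\frac{\cV^2}{c_S}+Kr^4.
\]

\begin{proof}[End of the proof of Lemma~\ref{lem:boot}]
\textbf{Step 1. Coercivity.}
By \eqref{energy} and \eqref{Vb}, $\cJ=(L\eps,\eps)+Kr^4+O(r^2N)$. Apply Lemma~\ref{lem:coer}, the first bound in \eqref{lin}, and Young's inequality. For $K$ large, we obtain
\begin{equation}\label{Jlow}
\cJ\ge\tfrac34\Big(\cK_A(\eps)+\tfrac\kappa3N^2\Big).
\end{equation}

\textbf{Step 2. Growth.}
Differentiating,
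\[
\cJ_t=2E_1\Big(\lambda_t+\frac\cV{c_S}\Big)-\frac{\cV}{c_S\lambda}\cdot2\lambda(\cV_t+E_1)+4Ktr^2.
\]
The first term is $O(rN)$, by Lemma~\ref{lem:mod} and \eqref{Vb}. By \eqref{boot} and \eqref{Vb}, $|\cV|/(c_S\lambda)\le2/r+C$. We use Lemma~\ref{lem:vir}, the bound $\cK_A(\eps)+N^2\lesssim rN$, Young's inequality and \eqref{Jlow}:
\begin{align*}
|\cJ_t|&\le\frac2r\Big(\cK_A(\eps)+\frac\kappa6N^2\Big)+CrN\\
&\le\frac2r\Big(\cK_A(\eps)+\frac\kappa3N^2\Big)+Cr^3\le\frac3r\cJ+Cr^3.
\end{align*}
The derivative of $\log(|t|+r)$ with respect to $|t|$ is $1/r$. Hence, on either side of $t=0$, the derivative of $(|t|+r)^{-3}\cJ$ with respect to $|t|$ is at most $C$. Since $\cJ(0)\le K\eta^4$, we get $\cJ\lesssim r^3(\eta+|t|)\lesssim r^4$. By \eqref{Jlow} and Lemma~\ref{lem:mod},
\[
N+\Mod\lesssim r^2.
\]

\textbf{Step 3. The parameters.}
Lemma~\ref{lem:vir} now gives $\cV_t=-E_1+O(r^2)$, and $\cV(0)=O(\eta^3)$ by \eqref{Vb}. Integrating, and using \eqref{Vb} and $E_1=2c_S\lambda^*$, we find $b=b_\eta+O(r^3)$. By Lemma~\ref{lem:mod}, the derivatives of $\lambda-\lambda_\eta$ and $\nx-\nx_\eta$ are $O(r^3)$. So these differences are $O(r^4)$. Finally,
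\[
(\gamma-\gamma_\eta)_t=\frac\theta\lambda+\frac{\lambda_\eta-\lambda}{\lambda\lambda_\eta}=O(1).
\]
This proves \eqref{final}.
\end{proof}

\section{Proof of the regularity bound, Proposition~\ref{prop:reg}}\label{sec:reg}

Write $u=u_\eta=W+\eps^\sharp$ with $W=z+Q_b^\sharp$. By \eqref{final} and scaling,
\begin{equation}\label{W}
\begin{gathered}
\|\eps^\sharp\|_{H^{1/2}}\lesssim r,\qquad\|u\|_{H^{1/2}}+\|\widehat W\|_{L^1}\lesssim r^{-1},\\
\|W\|_{H^1}\lesssim r^{-2},\qquad\|\widehat{W_x}\|_{L^1}+\|W_t\|_{L^\infty}\lesssim r^{-3}.
\end{gathered}
\end{equation}
For small $a>0$, let $g^a=g(\cdot+a)$ and $h=u^a-u$. We claim that, if $T$ is small enough,
\begin{equation}\label{besov}
\|h(t)\|^2\lesssim a^{8/7}\qquad\text{for all }t\in[-T,0]\text{ with }r\ge a^{1/12}.
\end{equation}
This implies the proposition. Indeed, for $t\le-T'$ it covers all small $a\le(T')^{12}$. For the other $a$ we use $\|h\|\le2\|u\|\lesssim1$. It remains to recall that $\|D^\sigma u\|^2=c_\sigma\int_0^\infty\|u^a-u\|^2a^{-1-2\sigma}\,da$.

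The times in \eqref{besov} form an interval $[-T,\tau]$, which we may assume nonempty. We work on this interval.

\medskip\textbf{Step 1. The correction term.}
Since $u^a$ also solves \eqref{HW}, we have
\[
h_t=-iDh+iB,\qquad B=f(u^a)-f(u)=(|u|^2+|u^a|^2)h+uu^a\bar h.
\]
Therefore
\begin{equation}\label{hL2}
\tfrac d{dt}\|h\|^2=2\Re\int iuu^a\bar h^2.
\end{equation}
Set $V=WW^a$ and $k=\m h$. By \eqref{W}, and because $\big||\xi|-|\zeta|\big|\le|\xi-\zeta|$,
\[
\|V\|_{L^\infty}\lesssim r^{-2},\qquad\|V_t\|_{L^\infty}+\|[D,V]\|_{L^2\to L^2}\lesssim r^{-4}.
\]
The map $g\mapsto\m(g^a-g)$ has symbol bounded by $a$. With \eqref{sob}, this gives
\[
\|k\|\lesssim a,\qquad\|k\|_{L^4}\lesssim ar^{-1},\qquad\|\m B\|\le a\|f(u)\|\lesssim ar^{-3}.
\]
Also $\|B\|_{L^{4/3}}\lesssim\|u\|_{L^8}^2\|h\|\lesssim r^{-2}\|h\|$. Using the equation for $h$, the symmetry of $D$, and $Dk=h-k$, we compute
\begin{align*}
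\frac d{dt}\int V\bar h\bar k
&=2i\int V\bar h^2+\int(V_t-2iV)\bar h\bar k+i\int\bar h\,[D,V]\bar k-i\int V(\bar B\bar k+\bar h\,\m\bar B)\\
&=2i\int V\bar h^2+O(ar^{-5}\|h\|).
\end{align*}
Define
\[
X=\|h\|^2-\Re\int V\bar h\bar k+a^{7/6}.
\]
Since $r\ge a^{1/12}$, the middle term is $O(a^{5/6}\|h\|)$. So $X\sim\|h\|^2+a^{7/6}$ for small $a$. Moreover $ar^{-5}\|h\|\le a^{7/12}\|h\|\lesssim X$. With \eqref{hL2}, we obtain
\begin{equation}\label{Xt}
|X_t|\lesssim\int|uu^a-V||h|^2+X.
\end{equation}

\textbf{Step 2. Yudovich's argument.}
Take $q=|\log a|\ge2$. By \eqref{sob} and \eqref{W},
\[
\|uu^a-V\|_{L^q}\le2\|W\|_{L^\infty}\|\eps^\sharp\|_{L^q}+\|\eps^\sharp\|_{L^{2q}}^2\lesssim q.
\]
We have $\|h\|_{L^4}\lesssim r^{-1}\le a^{-1/12}$, $X\gtrsim a^{7/6}$ and $a^{-1/q}=e$. H\"older's inequality then gives
\[
\int|uu^a-V||h|^2\lesssim q\|h\|^{2-4/q}\|h\|_{L^4}^{4/q}\lesssim qX.
\]
Thus \eqref{Xt} becomes $|X_t|\le C|\log a|\,X$, with $C$ independent of $a$, $\eta$ and $T$.

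\medskip\textbf{Step 3. The starting time.}
Either $r(\tau)=a^{1/12}$, or $\tau=0$ and $\eta\ge a^{1/12}$. In the first case,
\[
\|h(\tau)\|\lesssim a\|W\|_{H^1}+a^{1/2}\|\eps^\sharp\|_{H^{1/2}}\lesssim ar^{-2}+a^{1/2}r\lesssim a^{7/12}.
\]
In the second case, $\|h(0)\|\le a\|u(0)\|_{H^1}\lesssim a\eta^{-2}\le a^{5/6}$. In both cases $X(\tau)\lesssim a^{7/6}$. Gronwall's inequality gives $X\lesssim a^{7/6-CT}$ on $[-T,\tau]$. Choosing $T$ with $CT\le\frac1{42}$ proves \eqref{besov}.\qed

\end{document}
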